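\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\spn}{span}
\newcommand{\kk}{\Bbbk}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}

\begin{document}
\title[Isogeny cutoffs and positroid strata]{Isogeny cutoffs and positroid strata from generic lifts of truncated $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isogeny cutoff of a $p$-divisible group $X$ is the least $m$ such that $X[p^m]$ determines $X$ up to isogeny. Its largest value in each isogeny class was found by Lau, Nicole and Vasiu. We determine it for every individual group, in terms of isogenies to Oort's minimal groups. In particular it equals the minimal height of $X$ or exceeds it by one, and if $X[p^m]$ determines $X$ up to isogeny, then $X[p^{2m}]$ determines $X$ up to isomorphism. The main step is a classification of the lifts of an arbitrary truncated group that have generic Newton polygon. At level one these lifts are points of a Grassmannian. When the isocrystal is multiplicity-free, we show that their $p$-kernels cut this Grassmannian into its open positroid varieties.
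\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the amount of torsion needed to recognize a $p$-divisible group up to isogeny, and the structure of a generic group with prescribed torsion.

Let $X$ be a $p$-divisible group over an algebraically closed field $\kk$ of characteristic $p$. A \emph{lift} of $X[p^m]$ is a $p$-divisible group $Y$ over $\kk$ with $Y[p^m]\cong X[p^m]$. The \emph{isogeny cutoff} $b_X$ is the least $m\geq1$ for which all lifts are isogenous to $X$, that is, have the same Newton polygon. The \emph{isomorphism number} $\iota_X$ is the least $m\geq 1$ for which all lifts are isomorphic to $X$. The problem of determining these numbers goes back to Traverso \cite{Tr}.

For $X$ of codimension $c$ and dimension $d$, both positive, Traverso conjectured that $b_X\leq\lceil cd/(c+d)\rceil$. Nicole and Vasiu proved this \cite{NV2}. Lau, Nicole and Vasiu \cite{LNV} then computed $b_X$ for groups of $a$-number one and showed that this value is the maximum over the isogeny class. At the other extreme, each isogeny class contains a \emph{minimal} group, which has $b_X=\iota_X=1$ by a theorem of Oort \cite{Oo}. For an arbitrary group, $\iota_X$ is computed by Vasiu's level torsion \cite{Va2,LNV}. To our knowledge no corresponding description of $b_X$ has been found. Our main theorem supplies one.

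We state it for the Dieudonn\'e module $L$ of $X$, a lattice in an isocrystal $N$. A minimal lattice $H\subset N$ is a sum of standard lattices in simple isocrystals, and each summand has a distinguished sublattice of colength one. We write $H^+$ for the sum of these sublattices (cf.\ Definition~\ref{def:minimal}). A lattice is \emph{split} if it is the sum of its intersections with the isoclinic parts of $N$.

\begin{maintheorem}[Theorem~\ref{thm:cutoff}]\label{A}
Let $m\geq1$. Then $b_X\leq m$ if and only if there are a minimal lattice $H$ and a split lattice $\Lambda$ such that
\[
H^+\subseteq\Lambda\subseteq H\qquad\text{and}\qquad p^{m-1}\Lambda\subseteq L\subseteq\Lambda .
\]
\end{maintheorem}

The \emph{minimal height} $q_X$ is the least $q\geq0$ such that $p^qH\subseteq L\subseteq H$ for some minimal $H$. We deduce in Corollary~\ref{cor:numbers} that
\begin{equation}\label{eq:numbers}
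q_X\leq b_X\leq q_X+1,\qquad \iota_X\leq 2b_X,\qquad b_{X\times Y}=\max(b_X,b_Y).
\end{equation}
Upper bounds for $b_X$ and $\iota_X$ in terms of $q_X$ were already available, see \cite{Va2,LNV}. The new direction is the converse: a truncation can pin down the Newton polygon only when $X$ is close to a minimal group.

Theorem~\ref{A} rests on a description of generic lifts. Among the Newton polygons of the lifts of $X[p^m]$ there is a lowest one. We call $X$ \emph{generic at level $m$} if this is its own polygon. For $m=1$, the lowest polygon is the generic Newton polygon of an Ekedahl--Oort stratum, and it was determined by Harashita \cite{Ha2} and Viehmann \cite{Vi}. The next theorem identifies the groups that attain it, at every level.

\begin{maintheorem}[Theorem~\ref{thm:generic}, Proposition~\ref{prop:2m}]\label{B}
The group $X$ is generic at level $m$ if and only if $p^{m-1}H^+\subseteq L\subseteq H$ for some minimal lattice $H$. In that case $\iota_X\leq 2m$.
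\end{maintheorem}

For example, a generic lift of any $p$-kernel is determined by its $p^2$-kernel. If $X$ is principally polarized, then neither the cutoff nor the lowest polygon changes when only polarized lifts are allowed (Theorem~\ref{thm:pol}).

For $m=1$, the lattices in Theorem~\ref{B} correspond to the linear subspaces of $H/H^+$, so their $p$-kernels stratify a Grassmannian. When no simple factor of $N$ is repeated, we find that this is the positroid stratification of Postnikov \cite{Po} and Knutson, Lam and Speyer \cite{KLS}. We index its strata $\Pi^\circ_\pi$ by permutations (cf.\ Definition~\ref{def:positroid}).

\begin{maintheorem}[Theorem~\ref{thm:positroid}]\label{C}
Let $\xi$ be the Newton polygon of a sum of $r$ simple isocrystals with distinct slopes $d_i/h_i\in(0,1)$, written in lowest terms. There are exactly $r!$ $p$-kernels whose generic lifts have polygon $\xi$, one kernel $G_\pi$ for each $\pi\in S_r$. The lifts of $G_\pi$ with polygon $\xi$ are classified by the quotient of the open positroid variety $\Pi^\circ_\pi(\kk)$ by the finite group $\prod_i\mathbb F_{p^{h_i}}^\times$.
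\end{maintheorem}

\textbf{Motivation.} Intersections of Ekedahl--Oort strata with isogeny classes have been described in special situations. Strata contained in the supersingular locus give Deligne--Lusztig varieties \cite{Ha1}. Under a Coxeter-type hypothesis one gets iterated fibrations over Deligne--Lusztig varieties \cite{HNY}. Theorem~\ref{B} applies to the generic isogeny class of every stratum, and Theorem~\ref{C} shows that every open positroid variety occurs in this way.

\medskip
\textbf{Outline.} Section~\ref{sec:background} recalls isocrystals, minimal lattices and valuations. Section~\ref{sec:straight} studies the valuations attached to minimal lattices. Section~\ref{sec:main} states the key existence result, Proposition~\ref{prop:key}, and derives Theorems~\ref{A} and~\ref{B} from it. Section~\ref{sec:positroid} proves Theorem~\ref{C}. The proofs of Proposition~\ref{prop:key} and of the polarized statement are postponed to Section~\ref{sec:proofs}.

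\section{Background on isocrystals and valuations}\label{sec:background}

\subsection{Lifts and minimal lattices}
Let $W$ be the ring of Witt vectors of $\kk$, with Frobenius $\sigma$, valuation $v$ and Teichm\"uller lifts $[c]$. An \emph{isocrystal} is a $W[1/p]$-vector space $N$, of finite dimension $n$, with a $\sigma$-linear bijection $F$. We write $N=\bigoplus N_\la$ for its slope decomposition and $\nu_1\leq\dots\leq\nu_n$ for its slopes. The Newton polygon passes through the points $(j,\nu_1+\dots+\nu_j)$. A $p$-divisible group corresponds to a $W$-lattice $L\subset N$ with $pL\subseteq FL\subseteq L$.

For $m\geq1$ put $K_m(L)=1+p^m\End_W(L)$. We use the following description of lifts.

\begin{lem}[{\cite[\S3.2]{Va1}}]\label{lem:vasiu}
If $X$ has Dieudonn\'e module $(L,F)$, then up to isomorphism the Dieudonn\'e modules of the lifts of $X[p^m]$ are exactly the $(L,gF)$ with $g\in K_m(L)$.
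\end{lem}

\begin{defn}[Minimal lattice]\label{def:minimal}
For a fraction $d/h$ in lowest terms, let $H_{d/h}$ be the free $W$-module with basis $e_0,\dots,e_{h-1}$, where we set $e_{s+h}=pe_s$ and $Fe_s=e_{s+d}$. Let $H_{d/h}^+$ be the span of $e_1,\dots,e_h$. A lattice $H\subset N$ is \emph{minimal} if it is a direct sum of lattices $H_{d/h}$, and then $H^+$ is the sum of the $H^+_{d/h}$.
\end{defn}

On $N_{d/h}$ we have $H^+=p^aF^bH$ whenever $ah+bd=1$. Thus $H^+$ does not depend on the decomposition. Note that $pH\subseteq H^+$.

\subsection{Valuations}
A \emph{valuation} on $N$ is a function $\om\colon N\to\mathbb R\cup\{\infty\}$ that has an \emph{orthogonal basis}, meaning a basis $(u_i)$ with finite values such that
\[
\om\Big(\sum a_iu_i\Big)=\min_i\big(v(a_i)+\om(u_i)\big).
\]
A lattice $L$ defines a valuation $\om_L$, for which every basis of $L$ is orthogonal with values $0$. We say that a map $\phi$ \emph{raises $\om$ by $t$} if $\om(\phi x)\geq\om(x)+t$ for all $x$.

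Given $\om$, we write $N^{\geq t}$ and $N^{>t}$ for the lattices $\{\om\geq t\}$ and $\{\om>t\}$. We set
\[
\gr N=\bigoplus_{0\leq t<1}\gr^tN,\qquad \gr^tN=N^{\geq t}/N^{>t}.
\]
This is a graded $\kk$-vector space of dimension $n$. The \emph{leading term} $\bar x\in\gr N$ of $x\neq0$ is the class of $p^{-\lfloor\om(x)\rfloor}x$.

We use the following standard facts \cite{GI,BT}. Any two valuations have a common orthogonal basis. A basis is orthogonal if and only if its leading terms form a basis of $\gr N$. A valuation restricts to a valuation on every subspace. It induces one on $\bigwedge^jN$, for which the wedges $u_I$ of any orthogonal basis are orthogonal, with $\om(u_I)=\sum_{i\in I}\om(u_i)$. Finally, for $x\neq0$,
\begin{equation}\label{eq:growth}
\lim_{a\to\infty}\frac{\om(F^ax)}{a}=\min\{\la: x\text{ has a nonzero component in }N_\la\}.
\end{equation}

\section{Straight valuations and minimal lattices}\label{sec:straight}

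We compare the slopes of $F$ with its elementary divisors relative to a valuation. The three lemmas of this section are versions of known results, and we prove them in the form we need. The first is modeled on Katz's slope estimates \cite{Ka}. The second is the description of minimal crystals in the building, due to Cornut and Nicole \cite{CN}; see also \cite{dJO,LNV}. The third is the rigidity property of fundamental alcoves \cite{GHKR,Vi}.

\begin{defn}[Straight valuation]\label{def:straight}
Given $\om$, choose a basis $(u_i)$ that is orthogonal for both $\om$ and $\om\circ F$. Then $w_i=Fu_i$ is a second $\om$-orthogonal basis. The \emph{$\om$-slopes} of $F$ are the numbers
\[
\la_i=\om(w_i)-\om(u_i),\qquad\text{ordered so that }\la_1\leq\dots\leq\la_n.
\]
We call $\om$ \emph{straight} for $F$ if $\la_i=\nu_i$ for all $i$. An index $j$ is a \emph{break} if $\la_j<\la_{j+1}$. For a break $j$ we define graded subspaces of $\gr N$ by
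\[
A_j=\spn(\bar u_{j+1},\dots,\bar u_n),\qquad B_j=\spn(\bar w_1,\dots,\bar w_j).
\]
\end{defn}

The sum $s_j=\la_1+\dots+\la_j$ is the largest amount by which $F$ raises $\om$ on $\bigwedge^jN$. In particular the $\om$-slopes do not depend on the basis.

\begin{lem}[Transversality test]\label{lem:test}
We have $\nu_1+\dots+\nu_j\geq s_j$ for all $j$, with equality for $j=n$. The valuation $\om$ is straight if and only if $A_j\cap B_j=0$ for every break $j$.
\end{lem}

\begin{proof}
The smallest slope of $\bigwedge^jN$ is $\nu_1+\dots+\nu_j$, so the first statement follows from \eqref{eq:growth}.

Let $j$ be a break and $J=\{1,\dots,j\}$. Then $\om(Fu_I)>\om(u_I)+s_j$ for all $I\neq J$. Let $c$ be the coefficient of $u_J$ in $Fu_J=w_J$. We have $v(c)\geq s_j$. Equality holds exactly when $\bar w_1,\dots,\bar w_j,\bar u_{j+1},\dots,\bar u_n$ are independent, that is, when $A_j\cap B_j=0$.

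If $v(c)=s_j$, induction shows that the coefficient of $u_J$ in $F^au_J$ has valuation $as_j$. The smallest slope of $\bigwedge^jN$ is then $s_j$. If $v(c)>s_j$, then $F^2$ raises $\om$ by more than $2s_j$, and the smallest slope exceeds $s_j$. Since the Newton polygon is convex, equality at all breaks forces equality at every index.
\end{proof}

Suppose that $g\in \mathrm{GL}(N)$ preserves $\om$, and let $\bar g$ be the induced automorphism of $\gr N$. The basis $(u_i)$ can also be used for $gF$. Hence $gF$ has the same $\om$-slopes as $F$, and
\begin{equation}\label{eq:test}
\om\text{ is straight for }gF\iff A_j\cap\bar gB_j=0\text{ for every break }j.
\end{equation}

\begin{example}[Standard valuation]
A minimal lattice $H$ has a \emph{standard valuation}, for which the basis vectors of its summands $H_{d/h}$ are orthogonal and $\om(e_s)=s/h$. It is straight, and it satisfies $N^{\geq0}=H$ and $N^{>0}=H^+$.
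\end{example}

\begin{lem}[Structure of straight valuations]\label{lem:structure}
Let $\om$ be straight. Then the decomposition $N=\bigoplus N_\la$ is orthogonal, and $\om(Fx)=\om(x)+\la$ for $x\in N_\la$. The lattice $H=N^{\geq0}$ is minimal, and $H^+\subseteq N^{>0}$.
\end{lem}

\begin{proof}
We first show that $N_{\leq\la}$ and $N_{>\la}$ are orthogonal. If they are not, there are $x\in N_{\leq\la}$ and $y\in N_{>\la}$ with $\om(x+y)>\om(x)$. Extend $x$ to an orthogonal basis $x,x_2,\dots,x_j$ of $N_{\leq\la}$, and put
\[
z=x\wedge x_2\wedge\dots\wedge x_j,\qquad z'=(x+y)\wedge x_2\wedge\dots\wedge x_j.
\]
Then $\om(z')>\om(z)$. By straightness, $z$ spans an $F$-stable line of slope $s_j$, while $z'-z$ involves only larger slopes. For large $a$ this gives $\om(F^az')=\om(z)+as_j$. But $F$ raises $\om$ by $s_j$ on $\bigwedge^jN$, so $\om(F^az')\geq\om(z')+as_j$, a contradiction.

The $\om$-slopes of $N$ are therefore the union of those of the $N_\la$. The ones coming from $N_\la$ have average $\la$, and the union is $(\nu_i)$. Starting from the smallest $\la$, we see that the $\om$-slopes of $N_\la$ all equal $\la$.

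For the last statement we may assume $N=N_{d/h}$. Choose $a,b$ with $ah+bd=1$. The operator $\Phi=p^{-d}F^h$ preserves $\om$, and $\varpi=p^aF^b$ adds $1/h$ to it. Since $\Phi H=H$ and $\kk$ is algebraically closed, $H$ is spanned by $\Phi$-fixed vectors. On such vectors $\varpi^h=p$ and $\varpi^d=F$. Choose $\Phi$-fixed vectors $x$ that lift a basis of $H/\varpi H$. The vectors $e_s=\varpi^sx$ then exhibit $H$ as a sum of copies of $H_{d/h}$, and $H^+=\varpi H\subseteq N^{>0}$.
\end{proof}

\begin{lem}[Rigidity]\label{lem:rigid}
Let $\om$ be straight for $F$, and suppose that $g-1$ raises $\om$ by $t>0$. Then $gF=\gamma F\gamma^{-1}$ for some $\gamma\in\mathrm{GL}(N)$ such that $\gamma^{\pm1}-1$ raise $\om$ by $t$.
\end{lem}

\begin{proof}
Let $\mathcal E^t$ be the lattice of linear maps that raise $\om$ by $t$, and put $\mathcal F\phi=F\phi F^{-1}$. By Lemma~\ref{lem:structure}, $\mathcal E^t$ is the sum of its intersections with the spaces $\Hom(N_\la,N_\mu)$. On such a space $\mathcal F$ carries $\mathcal E^t$ onto $\mathcal E^{t+\mu-\la}$.

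Given $\chi\in\mathcal E^t$, we can solve $\phi-\mathcal F\phi=\chi$ with both $\phi$ and $\mathcal F\phi$ in $\mathcal E^t$. For $\mu>\la$ take $\phi=\sum_{a\geq0}\mathcal F^a\chi$. For $\mu<\la$ take $\phi=-\sum_{a\geq1}\mathcal F^{-a}\chi$. For $\mu=\la$, the map $\mathcal F$ is a $\sigma$-linear bijection of a lattice, so $1-\mathcal F$ is surjective on that lattice.

With $\chi=g-1$ we obtain $(1+\phi)^{-1}gF(1+\phi)=g_1F$, where $g_1\in1+\mathcal E^{2t}$. We repeat this step and let $\gamma$ be the convergent product of the factors $1+\phi$.
\end{proof}

\section{When a truncation determines the Newton polygon}\label{sec:main}

Fix $X$, its Dieudonn\'e module $(L,F)$, and $m\geq1$. We study all lifts of $X[p^m]$ at once, using valuations that are invariant under $K_m(L)$.

\subsection{Valuations near a lattice}
Let $C_m(L)$ be the set of valuations with $\om_L\leq\om\leq\om_L+m$. If $(x_i)$ is an $\om$-orthogonal basis of $L$, this condition says that $0\leq\om(x_i)\leq m$ for all $i$. Equivalently,
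\begin{equation}\label{eq:Cm}
N^{>m-1}\subseteq L\subseteq N^{\geq0}.
\end{equation}
For $\om\in C_m(L)$ we define graded subspaces $U\subseteq U'$ of $\gr N$ by
\[
U=\spn\{\bar x_i:\om(x_i)=0\},\qquad U'=\spn\{\bar x_i:\om(x_i)<m\}.
\]
Thus $U$ is the image of $L$ in $\gr^0N$. The space $U'$ contains $\gr^tN$ for $t\neq0$, and its part of degree zero is the image of $p^{1-m}L\cap N^{\geq0}$.

\begin{lem}[Action of $K_m(L)$]\label{lem:action}
The group $K_m(L)$ preserves every $\om\in C_m(L)$. It acts on $\gr N$ through the group $1+\Hom(\gr N/U',U)$, and every element of this group occurs.
\end{lem}

\begin{proof}
An element of $K_m(L)$ adds to each $x_i$ an arbitrary $W$-combination of the vectors $p^mx_l$. We have $\om(p^mx_l)\geq\om(x_i)$, with equality exactly when $\om(x_l)=0$ and $\om(x_i)=m$.
\end{proof}

By Lemma~\ref{lem:test}, each $\om\in C_m(L)$ gives a lower bound for the Newton polygons of all lifts. The key point is that one of these bounds is attained. Define the \emph{energy} of $\om$ by $E(\om)=\sum_i\la_i^2$.

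\begin{prop}[Straightening]\label{prop:key}
The energy attains its minimum on $C_m(L)$. Every minimizer is straight for $gF$, for some $g\in K_m(L)$.
\end{prop}

We defer the proof to Section~\ref{sec:keyproof}. The idea is that if no $g$ passes the test \eqref{eq:test}, then a single line or hyperplane of $\gr N$ is responsible. Moving $\om$ in that direction keeps it in $C_m(L)$ and lowers its energy.

\begin{thm}[Generic lifts]\label{thm:generic}
The lifts of $X[p^m]$ have a lowest Newton polygon. It is the polygon of $X$ if and only if $p^{m-1}H^+\subseteq L\subseteq H$ for some minimal lattice $H$.
\end{thm}

\begin{proof}
Let $\om$ minimize the energy on $C_m(L)$. All the $gF$ with $g\in K_m(L)$ have the same $\om$-slopes. By Lemma~\ref{lem:test} and Proposition~\ref{prop:key}, these slopes define the lowest polygon. If this is the polygon of $X$, then $\om$ is straight for $F$. Lemma~\ref{lem:structure} and \eqref{eq:Cm} then show that $H=N^{\geq0}$ has the required property.

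Conversely, given $H$, its standard valuation lies in $C_m(L)$ by \eqref{eq:Cm}. Its slopes are the $\nu_i$. By Lemma~\ref{lem:test}, the polygon of every lift lies on or above that of $X$.
\end{proof}

\begin{prop}\label{prop:2m}
If $X$ is generic at level $m$, then $\iota_X\leq2m$.
\end{prop}

\begin{proof}
Choose a straight $\om\in C_m(L)$ and let $g\in K_{2m}(L)$. For every $x$ we have
\[
\om(gx-x)\geq 2m+\om_L(x)\geq m+\om(x).
\]
Lemma~\ref{lem:rigid} gives $gF=\gamma F\gamma^{-1}$ with $(\gamma^{\pm1}-1)L\subseteq N^{\geq m}\subseteq L$. So $\gamma$ is an isomorphism from $(L,F)$ to $(L,gF)$.
\end{proof}

\subsection{The main theorem}
Let $\om\in C_m(L)$ be straight. By Lemma~\ref{lem:structure} we can choose the basis $(u_i)$ inside the summands $N_\la$. Then $B_j=\gr N_{\leq\nu_j}$ and $A_j=\gr N_{>\nu_j}$. Let $P_j$ be the projection of $\gr N$ onto $B_j$ along $A_j$.

\begin{lem}[Constant polygon]\label{lem:constant}
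In this situation, $b_X\leq m$ if and only if $P_jU\subseteq U'$ for every break $j$.
\end{lem}

\begin{proof}
By \eqref{eq:test} and Lemma~\ref{lem:action}, we have $b_X\leq m$ if and only if $A_j\cap(1+\psi)B_j=0$ for all breaks $j$ and all $\psi\in\Hom(\gr N/U',U)$.

Suppose that $P_jU\subseteq U'$. If $y\in B_j$ and $y+\psi y\in A_j$, then $y=-P_j\psi y$ lies in $U'$. Hence $\psi y=0$, and so $y=0$.

Suppose instead that $P_jx\notin U'$ for some $x\in U$. Choose $\psi$ with $\psi(P_jx)=-x$. Then $(1+\psi)P_jx=P_jx-x$ is a nonzero element of $A_j$.
\end{proof}

\begin{thm}[Isogeny cutoff]\label{thm:cutoff}
We have $b_X\leq m$ if and only if there are a minimal lattice $H$ and a split lattice $\Lambda$ with $H^+\subseteq\Lambda\subseteq H$ and $p^{m-1}\Lambda\subseteq L\subseteq\Lambda$.
\end{thm}

\begin{proof}
Each of the two conditions provides a minimal $H$ with $p^{m-1}H^+\subseteq L\subseteq H$. For the second condition this is clear, and for the first it is Theorem~\ref{thm:generic}. Fix such an $H$ and take its standard valuation, so that $\gr^0N=H/H^+$.

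Split lattices $\Lambda$ between $H^+$ and $H$ correspond to subspaces $\bar\Lambda\subseteq\gr^0N$ that are stable under all $P_j$. The inclusions $p^{m-1}\Lambda\subseteq L\subseteq\Lambda$ become $U\subseteq\bar\Lambda\subseteq U'$. The smallest stable subspace containing $U$ is $U+\sum_jP_jU$. So $\Lambda$ exists if and only if $P_jU\subseteq U'$ for all $j$, and Lemma~\ref{lem:constant} finishes the proof.
\end{proof}

\begin{cor}\label{cor:numbers}
The relations \eqref{eq:numbers} hold for all $p$-divisible groups $X$ and $Y$.
\end{cor}

\begin{proof}
Put $m=b_X$. Theorem~\ref{thm:cutoff} gives $p^mH\subseteq p^{m-1}H^+\subseteq L\subseteq H$, so $q_X\leq b_X$. Taking $\Lambda=H$ in the theorem gives $b_X\leq q_X+1$. The group $X$ is generic at level $b_X$, so $\iota_X\leq2b_X$ by Proposition~\ref{prop:2m}. The criterion of Theorem~\ref{thm:cutoff} is preserved by direct sums, so $b_{X\times Y}\leq\max(b_X,b_Y)$. For the reverse inequality, vary one factor and keep the other fixed.
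\end{proof}

The factor $2$ is optimal. A supersingular group of even dimension $d$ has $b_X\leq d/2$ by \cite{NV2}, and it can have $\iota_X=d$ by \cite{NV1}.

\begin{example}[Both values of the cutoff]\label{eg:two}
Let $H$ have two simple summands, and let $L/H^+$ be a general line in $H/H^+$. If $H=H_{1/2}\oplus H_{1/2}$, then $L$ is split but not minimal, so $b_X=q_X=1$. If $H=H_{1/3}\oplus H_{2/3}$, then $L$ is not split, so $q_X=1$ and $b_X=2$. In both cases $X$ is generic at level one.
\end{example}

The following supplement is proved in Section~\ref{sec:polproof}. By a \emph{polarized lift} we mean a principally polarized lift $Y$ such that $Y[p^m]\cong X[p^m]$ compatibly with the pairings.

\begin{thm}[Polarized lifts]\label{thm:pol}
Let $X$ be principally polarized. Then the lowest polygon in Theorem~\ref{thm:generic} is attained by a polarized lift. If all polarized lifts of $X[p^m]$ are isogenous to $X$, then $b_X\leq m$.
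\end{thm}

\section{Positroid strata from $p$-kernels}\label{sec:positroid}

In this section $m=1$ and $H=\bigoplus_{i=1}^rH_{\theta_i}$, where $\theta_i=d_i/h_i$ and $0<\theta_1<\dots<\theta_r<1$. Let $\xi$ be the Newton polygon of $H$ and let $\om$ be its standard valuation. We write $e^{(i)}_s$ for the basis of the $i$th summand and use the $e_0^{(i)}$ to identify $H/H^+$ with $\kk^r$.

A subspace $U\subseteq\kk^r$ defines a lattice $L_U$ between $H^+$ and $H$. Both $F$ and $pF^{-1}$ send $H$ into $H^+$, so $L_U$ is the Dieudonn\'e module of a group $X_U$. We call $U$ \emph{full} if it lies in no coordinate hyperplane.

\begin{defn}[Open positroid variety]\label{def:positroid}
Let $U$ be full. For $j\in\{1,\dots,r\}$, consider the shortest cyclic interval $j,j+1,\dots$ that supports a vector of $U$ with nonzero $j$th coordinate. Let $\pi_U(j)$ be its last element. For $\pi\in S_r$ put $\Pi^\circ_\pi=\{U:\pi_U=\pi\}$.
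\end{defn}

By \cite{Po,KLS}, applied to the images of the coordinate vectors in $\kk^r/U$, the map $\pi_U$ is a permutation and every permutation occurs. The set $\Pi^\circ_\pi$ is an open positroid variety in $\Gr(k,r)$, where $k=\#\{j:\pi(j)\geq j\}$. Fullness only fixes the decoration of the fixed points of $\pi$, so up to isomorphism we obtain all open positroid varieties.

\begin{lem}[Monomial normal form]\label{lem:normal}
Let $U\in\Pi^\circ_\pi$. There are a lift $(L_U,F_0)$ of $X_U[p]$ and an $\om$-orthogonal basis $(x_{i,t})$ of $N$, with $1\leq i\leq r$ and $0\leq t<h_i$, such that $\om(x_{i,t})=t\theta_i$ and
\[
F_0x_{i,t}=x_{i,t+1}\quad(t<h_i-1),\qquad F_0x_{i,h_i-1}=p^{d_i}x_{\pi^{-1}(i),0}.
\]
The lattice $L_U$ has the basis
\begin{equation}\label{eq:basis}
p^{-\lfloor t\theta_i\rfloor}x_{i,t}\quad(t>0),\qquad x_{j,0}\quad(\pi(j)\geq j),\qquad px_{j,0}\quad(\pi(j)<j).
\end{equation}
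\end{lem}

\begin{proof}
Choose $z_j\in U$ supported on the cyclic interval from $j$ to $\pi(j)$ and nonzero at both ends. If $\pi(j)\geq j$, put $S_j=T_{\pi(j)}=z_j$. These $z_j$ form an echelon basis of $U$. If $\pi(j)<j$, write $z_j=S_j-T_{\pi(j)}$, with $S_j$ supported on $[j,r]$ and $T_{\pi(j)}$ on $[1,\pi(j)]$.

In all cases $S_i$ is supported on $[i,r]$ and $T_i$ on $[1,i]$, and their $i$th coordinates $S_{ii}$ and $T_{ii}$ are nonzero. We rescale the $z_j$ so that $T_{ii}=S_{ii}^{p^{h_i}}$ for all $i$. On each cycle of $\pi$ this amounts to extracting one root of order $p^{\sum h_i}-1$.

Put $\Phi_i=p^{-d_i}F^{h_i}$ and
\[
x_i=\sum_{l\geq i}[S_{li}]e_0^{(l)}+\Phi_i^{-1}\sum_{l<i}[T_{li}]e_0^{(l)},\qquad x_{i,t}=F^tx_i\quad(0\leq t\leq h_i).
\]
The $i$th component of $x_{i,t}$ has valuation $t\theta_i$. For $l>i$ the $l$th component has valuation at least $t\theta_l$, which exceeds $t\theta_i$ unless $t=0$. For $l<i$ it has valuation at least $d_i-(h_i-t)\theta_l$, which exceeds $t\theta_i$ unless $t=h_i$. Hence $\om(x_{i,t})=t\theta_i$. The leading term of $x_{i,t}$ is $S_i$ for $t=0$, is $T_i$ for $t=h_i$, and is otherwise a nonzero multiple of $\bar e^{(i)}_{td_i}$. So the $x_{i,t}$ with $0\leq t<h_i$ form an orthogonal basis, as do those with $0<t\leq h_i$. It follows that \eqref{eq:basis} is a basis of $L_U$.

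Let $g_0$ be the linear map that fixes $x_{i,t}$ for $0<t<h_i$ and sends $\Phi_{\pi(j)}x_{\pi(j)}$ to $x_j$. It preserves $\om$, and $F_0=g_0F$ has the stated form. The map $\bar g_0$ is the identity in nonzero degrees and sends $T_{\pi(j)}$ to $S_j$. Thus it is the identity on $U$ and on $\kk^r/U$.

By Lemma~\ref{lem:action} we can write $g_0=g_1g_2$ with $g_1\in K_1(L_U)$ and $\bar g_2=1$. Then $g_2-1$ raises $\om$ by a positive amount. Lemma~\ref{lem:rigid} gives $g_2F=\gamma F\gamma^{-1}$, and $\gamma L_U=L_U$ because $N^{>0}\subseteq L_U\subseteq N^{\geq0}$. So $(L_U,g_2F)\cong(L_U,F)$, and $(L_U,F_0)$ is a lift of $X_U[p]$.
\end{proof}

\begin{lem}[The $p$-kernel remembers $\pi$]\label{lem:kernel}
For full subspaces $U_1$ and $U_2$, we have $X_{U_1}[p]\cong X_{U_2}[p]$ if and only if $\pi_{U_1}=\pi_{U_2}$.
\end{lem}

\begin{proof}
The matrix of $F_0$ in the basis \eqref{eq:basis} depends only on $\pi$. This proves one direction.

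For the other, note that $F_0$ permutes this basis up to powers of $p$. Along each cycle we can write $F_0y_s=p^{\epsilon_s}y_{s+1}$, where $(\epsilon_s)_{s\in\mathbb Z}$ is a periodic sequence of zeros and ones. By Kraft's classification \cite{Kr,Mo}, the set of these sequences, taken up to shift, is an invariant of the $p$-kernel. We recover $\pi$ from it.

Put $\tau_s=\om(y_s)\in[0,1]$ and $\mu_s=\epsilon_s+\tau_{s+1}-\tau_s$. Then $\mu_s=\theta_i$ whenever $y_s$ is a multiple of some $x_{i,t}$. Regard the sum of the $\mu_s^2$ over any period as a convex function of the periodic sequence $\tau$. Its derivative in $\tau_s$ is $2(\mu_{s-1}-\mu_s)$. This vanishes unless $y_s$ is a multiple of some $x_{j,0}$, in which case it equals $2(\theta_{\pi(j)}-\theta_j)$. By \eqref{eq:basis}, it is positive only where $\tau_s=0$ and negative only where $\tau_s=1$.

Thus $\tau$ minimizes the sum among periodic sequences with values in $[0,1]$. The sum is strictly convex in $(\mu_s)$, so $(\epsilon_s)$ determines $(\mu_s)$. The constant sequences $(\mu_s)$ give the fixed points of $\pi$. In the remaining ones, each run of $\theta_j$ is immediately preceded by $\theta_{\pi(j)}$.
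\end{proof}

We write $G_\pi$ for the common $p$-kernel of the groups $X_U$ with $U\in\Pi^\circ_\pi$.

\begin{thm}[Positroids classify generic lifts]\label{thm:positroid}
The $p$-kernels whose generic lifts have polygon $\xi$ are the $r!$ groups $G_\pi$. The map $U\mapsto X_U$ induces a bijection
\[
\Pi^\circ_\pi(\kk)\Big/\prod_{i=1}^r\mathbb F_{p^{h_i}}^\times\ \longrightarrow\ \{\text{lifts of $G_\pi$ with Newton polygon $\xi$}\}/\cong,
\]
where the finite group acts by scaling coordinates.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:generic}, the groups with polygon $\xi$ that are generic at level one are exactly the $X_U$. We may take $U$ to be full. Indeed, if $U$ lies in the $i$th coordinate hyperplane, we replace $H_{\theta_i}$ by the isomorphic lattice $H_{\theta_i}^+$. Lemma~\ref{lem:kernel} now gives the first statement and the surjectivity of the map.

For full $U$, the lattice $H$ is the sum of the projections of $L_U$ to the spaces $N_{\theta_i}$. An isomorphism between two such lattices is therefore an automorphism of $(H,F)$, and it acts diagonally on $H/H^+$. It commutes with $\Phi_i$, so its $i$th diagonal entry $c$ lies in $\mathbb F_{p^{h_i}}^\times$. Every such $c$ occurs, through the automorphism $e^{(i)}_s\mapsto\sigma^{bs}([c])\,e^{(i)}_s$ with $bd_i\equiv1\pmod{h_i}$.
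\end{proof}

\begin{example}
For the slopes $\frac13,\frac12,\frac23$, the six kernels have the following cyclic words $(\epsilon_s)$.
\[
\begin{array}{c|c|c}
\pi&\text{words of }G_\pi&\Pi^\circ_\pi\\ \hline
123&001,\ 01,\ 011&\text{point}\\
213&00011,\ 011&\mathbb G_m\\
132&001,\ 00111&\mathbb G_m\\
321&000111,\ 01&\mathbb G_m\\
231&00011101&\mathbb G_m^2\\
312&00010111&\mathbb G_m^2
\end{array}
\]
The first row is the minimal group. The fourth is the product of the second group of Example~\ref{eg:two} with the simple minimal group of slope $\frac12$.
\end{example}

\begin{rmk}
If a slope is repeated, Theorem~\ref{thm:generic} still places every generic lift in a Grassmannian of subspaces of $H/H^+$. The strata then also depend on the action of Frobenius within each isoclinic part, and we do not describe them here.
\end{rmk}

\section{Proofs}\label{sec:proofs}

We prove Proposition~\ref{prop:key} and then adapt the argument to polarized lifts. Both proofs use the following elementary case of Lov\'asz's theorem on spaces spanned by matrices of rank one \cite{Lo}.

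\begin{lem}[Moving a subspace]\label{lem:move}
Let $U\subseteq U'$, $A$ and $B$ be subspaces of a finite-dimensional vector space $V$. Suppose that
\[
\dim A+\dim B=\dim V,\qquad A\cap B\cap U'=0,\qquad A+B+U=V.
\]
Let $\Psi\subseteq\Hom(V/U',U)$ be a linear subspace with the following property:
\begin{itemize}
\item[$(*)$] for every $y\notin U'$ and every subspace $U_0\subsetneq U$, some $\psi\in\Psi$ of rank one has $\psi y\notin U_0$.
\end{itemize}
Then $A\cap(1+\psi)B=0$ for all $\psi$ in a nonempty Zariski-open subset of $\Psi$.
\end{lem}

\begin{proof}
The condition is open. Choose $\psi\in\Psi$ for which the map $R\colon B\to V/A$ induced by $1+\psi$ has maximal rank, and suppose that $Ry=0$ with $y\neq0$. Then $y\notin U'$, since $A\cap B\cap U'=0$. The image of $R$ is a proper subspace, and together with the image of $U$ it spans $V/A$. So the elements of $U$ that map into $R(B)$ form a proper subspace $U_0$. Adding to $\psi$ the map provided by $(*)$ increases the rank of $R$, a contradiction.
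\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:keyproof}

\emph{Existence of a minimizer.} A valuation in $C_m(L)$ is given by a basis $(x_i)$ of $L$ and values $t\in[0,m]^n$. Let $F_{IJ}$ be the minors of the matrix of $F$ in this basis, and put $t_I=\sum_{i\in I}t_i$. Then
\[
s_j=\min_{|I|=|J|=j}\big(v(F_{IJ})+t_I-t_J\big).
\]
The integer $\delta_j=\min v(F_{IJ})$ does not depend on the basis, and minors of valuation greater than $\delta_j+2jm$ cannot give the minimum. As the basis varies, we therefore see only finitely many functions $t\mapsto E$. Each is continuous on a compact cube, so a minimizer $\om$ exists.

Fix a break $j$ of $\om$. We claim that
\begin{equation}\label{eq:claim}
A_j\cap B_j\cap U'=0\qquad\text{and}\qquad A_j+B_j+U=\gr N.
\end{equation}
Granting this, we apply Lemma~\ref{lem:move} with $\Psi=\Hom(\gr N/U',U)$. A general $\psi$ works for all breaks at once. Lemma~\ref{lem:action} and \eqref{eq:test} then give the required $g$.

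\smallskip
\emph{The first equality in \eqref{eq:claim}.} All three spaces are graded, so if the equality fails, their intersection contains a homogeneous vector $z\neq0$. Let $\eta>0$ be smaller than the gaps between the values of $\om$, and define, for $x\neq0$,
\[
\om'(x)=\begin{cases}\om(x)+\eta&\text{if }\bar x\in\kk z,\\ \om(x)&\text{otherwise.}\end{cases}
\]
Any $\om$-orthogonal basis containing a vector with leading term $z$ is also $\om'$-orthogonal, and only the value of that vector changes. We adjust three bases so that they have this form.

First take an orthogonal basis $(x_i)$ of $L$ and write $z=\sum c_i\bar x_i$. The values $\om(x_i)$ with $c_i\neq0$ are congruent modulo $1$, and they are less than $m$ because $z\in U'$. Let $\om(x_l)$ be the largest of them. Replacing $x_l$ by
\[
\sum_{c_i\neq0}[c_i]\,p^{\om(x_l)-\om(x_i)}x_i
\]
gives another orthogonal basis of $L$, now with $\bar x_l=z$. Hence $\om'\in C_m(L)$ for small $\eta$.

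Next take the bases $(u_i)$ and $(w_i)$ of Definition~\ref{def:straight}. Since $z\in A_j$, we have $z=\sum_{i>j}c'_i\bar u_i$. Let $\alpha>j$ be the smallest index with $c'_\alpha\neq0$, and replace $u_\alpha$ by
\[
\sum_{c'_i\neq0}[c'_i]\,p^{\om(u_\alpha)-\om(u_i)}u_i .
\]
The image under $F$ of the $i$th term has valuation $\om(u_\alpha)+\la_i\geq\om(w_\alpha)$, with equality for $i=\alpha$. So $(u_i)$ and $(Fu_i)$ remain orthogonal, with the same values, and now $\bar u_\alpha=z$.

Finally, since $z\in B_j$, we have $z=\sum_{i\leq j}c''_i\bar w_i$. Let $\beta\leq j$ be the largest index with $c''_\beta\neq0$, and replace $w_\beta$ in the same way. The image under $F^{-1}$ of the $i$th term has valuation $\om(w_\beta)-\la_i\geq\om(u_\beta)$, so again both bases remain orthogonal with the same values. This step involves only indices at most $j$, and the previous one only indices greater than $j$. We thus have $\bar u_\alpha=\bar w_\beta=z$ simultaneously.

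The $\om'$-slopes of $F$ are now obtained by replacing $\la_\alpha$ with $\la_\alpha-\eta$ and $\la_\beta$ with $\la_\beta+\eta$. Since $j$ is a break, $\la_\beta<\la_\alpha$. For small $\eta$ we get
\[
E(\om')-E(\om)=2\eta(\la_\beta-\la_\alpha)+2\eta^2<0,
\]
which contradicts the choice of $\om$.

\smallskip
\emph{The second equality in \eqref{eq:claim}.} Consider the dual isocrystal $N^*$ and the dual lattice $L^*$. Define $\om^*$ by declaring the dual of any $\om$-orthogonal basis $(x_i)$ to be orthogonal, with $\om^*(x_i^*)=m-\om(x_i)$. The map $\om\mapsto\om^*$ is a bijection $C_m(L)\to C_m(L^*)$. It negates the slopes and so preserves the energy. Under the natural pairing of $\gr N$ with $\gr N^*$, the spaces $A_{n-j}$, $B_{n-j}$ and $U'$ of $\om^*$ are the annihilators of $A_j$, $B_j$ and $U$. The proof of the first equality is valid for any lattice in any isocrystal. Applied to $\om^*$, it says that $A_j+B_j+U$ has zero annihilator. \qed

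\subsection{Proof of Theorem~\ref{thm:pol}}\label{sec:polproof}
The polarization is a perfect alternating pairing on $L$ with $\langle Fx,Fy\rangle=p\,\sigma\langle x,y\rangle$. Every symplectic $g\in K_m(L)$ gives a polarized lift $(L,gF)$. The pairing identifies $L^*$ with $L$, so $\om\mapsto\om^*$ becomes an involution of $C_m(L)$. It replaces the slopes $\la_i$ by $1-\la_i$. Since $\sum\la_i=n/2$, it preserves the energy.

We first find a self-dual minimizer. The space of valuations is the extended building of $\mathrm{GL}(N)$ \cite{BT}. It is a $\mathrm{CAT}(0)$ space, in which the distance between two valuations is the Euclidean distance between their values on a common orthogonal basis. The function $\sqrt E$ is the displacement of the isometry $\om\mapsto\om\circ F$, so it is convex \cite[II.6.2]{BH}. The midpoint of two valuations is the smallest valuation that dominates their pointwise average, so $C_m(L)$ is closed under midpoints. The midpoint of a minimizer and its dual is therefore a minimizer $\om$ with $\om^*=\om$.

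Let $(x_i)$ be an $\om$-orthogonal basis of $L$, with dual basis $(x_i^*)$. By self-duality, $U$ is spanned by the leading terms of the $x_i^*$ with $\om(x_i)=m$. So the pairing induces an isomorphism $x\mapsto\ell_x$ from $U$ to $(\gr N/U')^*$. Lift $x\in U$ to a combination $\tilde x$ of these $x_i^*$. The symplectic transvection
\[
y\longmapsto y+[c]\,p^m\langle\tilde x,y\rangle\,\tilde x
\]
lies in $K_m(L)$ and acts on $\gr N$ as $1+c\,x\otimes\ell_x$. Let $\Psi$ be the span of the maps $x\otimes\ell_x$. Products of such transvections realize all of $1+\Psi$.

The space $\Psi$ has property $(*)$, because $U$ is not the union of the two proper subspaces $U_0$ and $\{x:\ell_x(y)=0\}$. By \eqref{eq:claim}, Lemma~\ref{lem:move} and \eqref{eq:test}, the valuation $\om$ is straight for some polarized lift. This proves the first statement.

Now suppose that all polarized lifts are isogenous to $X$. By the first statement $\om$ is straight for $F$, and hence for $gF$ whenever $g\in K_m(L)$ is symplectic. Fix a break $j$. By \eqref{eq:test}, $\det(1+\psi P_j)\neq0$ for every $\psi\in\Psi$. Consider the bilinear form $\kappa(x,y)=\ell_x(P_jy)$ on $U$.

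For $\psi=c\,x\otimes\ell_x$ the determinant is $1+c\,\kappa(x,x)$. As $c$ is arbitrary, $\kappa$ is alternating. For $\psi=c\,x\otimes\ell_x+y\otimes\ell_y$ the determinant is then $1+c\,\kappa(x,y)^2$, so $\kappa=0$. This says that $P_jU\subseteq U'$, and Lemma~\ref{lem:constant} gives $b_X\leq m$. \qed

\begin{thebibliography}{GHKR10}

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BT84]{BT} F.~Bruhat and J.~Tits, Sch\'emas en groupes et immeubles des groupes classiques sur un corps local, \emph{Bull. Soc. Math. France} 112 (1984).

\bibitem[CN16]{CN} C.~Cornut and M.-H.~Nicole, Cristaux et immeubles, \emph{Bull. Soc. Math. France} 144 (2016).

\bibitem[dJO00]{dJO} A.~J.~de Jong and F.~Oort, Purity of the stratification by Newton polygons, \emph{J. Amer. Math. Soc.} 13 (2000).

\bibitem[GHKR10]{GHKR} U.~G\"ortz, T.~Haines, R.~Kottwitz and D.~Reuman, Affine Deligne--Lusztig varieties in affine flag varieties, \emph{Compos. Math.} 146 (2010).

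\bibitem[GI63]{GI} O.~Goldman and N.~Iwahori, The space of $\mathfrak p$-adic norms, \emph{Acta Math.} 109 (1963).

\bibitem[Har10a]{Ha1} S.~Harashita, Ekedahl--Oort strata contained in the supersingular locus and Deligne--Lusztig varieties, \emph{J. Algebraic Geom.} 19 (2010).

\bibitem[Har10b]{Ha2} S.~Harashita, Generic Newton polygons of Ekedahl--Oort strata: Oort's conjecture, \emph{Ann. Inst. Fourier} 60 (2010).

\bibitem[HNY24]{HNY} X.~He, S.~Nie and Q.~Yu, Affine Deligne--Lusztig varieties with finite Coxeter parts, \emph{Algebra Number Theory} 18 (2024).

\bibitem[Kat79]{Ka} N.~Katz, Slope filtration of $F$-crystals, \emph{Ast\'erisque} 63 (1979).

\bibitem[KLS13]{KLS} A.~Knutson, T.~Lam and D.~Speyer, Positroid varieties: juggling and geometry, \emph{Compos. Math.} 149 (2013).

\bibitem[Kra75]{Kr} H.~Kraft, \emph{Kommutative algebraische $p$-Gruppen}, manuscript, Bonn, 1975.

\bibitem[LNV13]{LNV} E.~Lau, M.-H.~Nicole and A.~Vasiu, Stratifications of Newton polygon strata and Traverso's conjectures for $p$-divisible groups, \emph{Ann. of Math.} 178 (2013).

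\bibitem[Lov89]{Lo} L.~Lov\'asz, Singular spaces of matrices and their application in combinatorics, \emph{Bol. Soc. Brasil. Mat.} 20 (1989).

\bibitem[Moo01]{Mo} B.~Moonen, Group schemes with additional structures and Weyl group cosets, in \emph{Moduli of abelian varieties}, Progr. Math. 195, Birkh\"auser, 2001.

\bibitem[NV07a]{NV1} M.-H.~Nicole and A.~Vasiu, Minimal truncations of supersingular $p$-divisible groups, \emph{Indiana Univ. Math. J.} 56 (2007).

\bibitem[NV07b]{NV2} M.-H.~Nicole and A.~Vasiu, Traverso's isogeny conjecture for $p$-divisible groups, \emph{Rend. Semin. Mat. Univ. Padova} 118 (2007).

\bibitem[Oor05]{Oo} F.~Oort, Minimal $p$-divisible groups, \emph{Ann. of Math.} 161 (2005).

\bibitem[Pos06]{Po} A.~Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem[Tra81]{Tr} C.~Traverso, Specializations of Barsotti--Tate groups, in \emph{Symposia Mathematica XXIV}, Academic Press, 1981.

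\bibitem[Vas06]{Va1} A.~Vasiu, Crystalline boundedness principle, \emph{Ann. Sci. \'Ecole Norm. Sup.} 39 (2006).

\bibitem[Vas10]{Va2} A.~Vasiu, Reconstructing $p$-divisible groups from their truncations of small level, \emph{Comment. Math. Helv.} 85 (2010).

\bibitem[Vie14]{Vi} E.~Viehmann, Truncations of level 1 of elements in the loop group of a reductive group, \emph{Ann. of Math.} 179 (2014).

\end{thebibliography}
\end{document}
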